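\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\Large \bf Indices and t-structures in a $2$-Calabi-Yau triangulated category}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Zhou and Zhu that every t-structure in an indecomposable $2$-Calabi-Yau triangulated category with a cluster tilting object is trivial. It rests on one observation: if every object of a Hom-finite Krull-Schmidt triangulated category is the cone of a morphism in $\add T$ for a fixed object $T$, then every t-structure has zero heart. This follows from the long exact cohomology sequence and the ascending chain condition in $\mathbb{Z}^r$, and needs neither the rigidity of $T$ nor Serre duality. The decomposition theorem for $d$-Calabi-Yau categories, on which the original proof depends, is not used. We give a short separate proof of it as well.
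\end{abstract}

\textbf{Key words.} Calabi-Yau triangulated category; Cluster tilting object; t-structure; Heart; Index.
\medskip

\textbf{Mathematics Subject Classification.} 18G80; 18E40; 16E35

\section{Introduction}

A t-structure \cite{BBD} cuts each object of a triangulated category $\C$ into two pieces. In the language of cotorsion pairs, it is a pair $(\X,\Y)$ of subcategories such that
\begin{enumerate}
\item $\Hom(\X,\Y[1])=0$ and $\X[1]\subset\X$; and
\item each $M\in\C$ lies in a triangle $X\rightarrow M\rightarrow Y[1]\rightarrow X[1]$ with $X\in\X$, $Y\in\Y$.
\end{enumerate}
It comes with an abelian category, its heart, and with cohomology functors from $\C$ to the heart. The pairs $(\C,0)$ and $(0,\C)$ always satisfy these conditions, and one may ask whether a given category has any others.

This question has been studied for the $2$-Calabi-Yau categories of cluster theory \cite{BMRRT,KR,IY}. Ng \cite{Ng} found non-trivial t-structures in the cluster category of type $A_\infty$. Holm, J{\o}rgensen and Yang \cite{HJY} extended her classification to the categories generated by a spherical object. In the other direction, Zhang, Zhou and Zhu \cite{ZZZ} showed that the cluster category of a connected marked surface without punctures has only the trivial ones. Zhou and Zhu \cite[Theorem 4.1]{ZZ} then proved the same for every indecomposable $2$-Calabi-Yau triangulated category with a cluster tilting object $T$, and deduced a classification of the cotorsion pairs in such a category.

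Their proof is the only one of the general theorem that we know. It first establishes that decompositions of a cluster tilting subcategory induce decompositions of $\C$ \cite[Theorem 3.10]{ZZ}. It then shows, by a diagram chase, minimal approximations and two octahedra, that the truncations of $T$ yield a new cluster tilting object. A second truncation yields a cluster tilting object with two orthogonal parts, to which the decomposition theorem applies.

In this paper, we replace these steps by a direct proof that the heart is zero. Given an object $A$ of the heart, write each of $A, A[-2], A[-4],\ldots$ as the cone of a morphism $P_n\rightarrow Q_n$ in $\add T$. The classes $[Q_n]-[P_n]$ lie in a free abelian group of finite rank, so one of them is a linear combination of its predecessors. Taking cohomology in degrees $2n$ and $2n+1$ then forces $A=0$. The Calabi-Yau property enters only afterwards, to split the truncation triangles. The only outside theorem needed is the existence of the heart and its cohomology functors \cite{BBD}.

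The class $[Q_n]-[P_n]$ is the index of $A[-2n]$ in the sense of Palu \cite{Pa}. Dehy and Keller \cite{DK} bounded the number of summands of a rigid object by showing that their indices are linearly independent. Our count is in the same spirit, but it applies to objects which need not be rigid and uses none of their results. The passage from a zero heart to a trivial t-structure is known, see \cite[Lemma 3.1]{HJY} and \cite[Proposition 4.6]{ZZ}; we include the few lines it takes.

The sections are arranged as follows. Section 2 fixes notation and states the facts used about hearts. Section 3 proves the vanishing of the heart (Proposition \ref{heart}) and the theorem of Zhou and Zhu (Theorem \ref{main}). Section 4, which is not needed for this, gives a shorter proof of their decomposition theorem (Theorem \ref{decomp}).

\section{Preliminaries}

We keep the conventions of \cite{ZZ}. Thus $k$ is an arbitrary field, $D=\Hom_k(-,k)$, and all triangulated categories are $k$-linear, Hom-finite and Krull-Schmidt. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. The smallest one containing an object $T$ is $\add T$. We put $\Ext^n(M,N)=\Hom(M,N[n])$. A triangulated category $\C$ is $d$-Calabi-Yau ($d$-CY) if there are bifunctorial isomorphisms $\Hom(M,N)\cong D\Hom(N,M[d])$. The class of all $M$ admitting a triangle $X\rightarrow M\rightarrow Y\rightarrow X[1]$ with $X\in\X$, $Y\in\Y$ is written $\X*\Y$. The operation $*$ is associative.

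\begin{defn}\label{pairs}
A cotorsion pair in $\C$ is a pair $(\X,\Y)$ of subcategories with $\Ext^1(\X,\Y)=0$ and $\C=\X*\Y[1]$.
\begin{itemize}
\item[$1.$] It is a t-structure if $\X[1]\subset\X$, and a co-t-structure if $\X[-1]\subset\X$.
\item[$2.$] It is trivial if it equals $(\C,0)$ or $(0,\C)$.
\item[$3.$] An object $T$ is cluster tilting if $(\add T,\add T)$ is a cotorsion pair.
\end{itemize}
\end{defn}

For a cotorsion pair, the defining triangles of $M$ and of $M[1]$ show that
$$\X=\{M\mid\Ext^1(M,\Y)=0\},\qquad \Y=\{M\mid\Ext^1(\X,M)=0\}.$$
Hence $\X$ and $\Y$ are closed under extensions, and for any integer $n$ we have $\X[n]\subset\X$ if and only if $\Y[-n]\subset\Y$.

\begin{defn}
For triangulated subcategories $\C_i$, $i\in I$, we write $\C=\oplus_{i\in I}\C_i$ if $\Hom(\C_i,\C_j)=0$ for $i\neq j$ and each object of $\C$ is a finite direct sum of objects of the $\C_i$. The category $\C$ is indecomposable if $\C=\C_1\oplus\C_2$ implies $\C_1=0$ or $\C_2=0$.
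\end{defn}

In the notation of \cite{BBD}, a t-structure $(\X,\Y)$ has $\C^{\leq0}=\X$ and $\C^{\geq0}=\Y[2]$.

\begin{lem}[{\cite[Proposition 1.3.3, Th\'eor\`eme 1.3.6]{BBD}}]\label{bbd}
The heart $\A=\X\cap\Y[2]$ of a t-structure $(\X,\Y)$ is abelian. There is an additive functor $H^0:\C\rightarrow\A$ such that, with $H^m(M)=H^0(M[m])$, the following hold.
\begin{itemize}
\item[$1.$] Each triangle $L\rightarrow M\rightarrow N\rightarrow L[1]$ gives a long exact sequence
$$\cdots\rightarrow H^m(L)\rightarrow H^m(M)\rightarrow H^m(N)\rightarrow H^{m+1}(L)\rightarrow\cdots.$$
\item[$2.$] If $A\in\A$, then $H^0(A)\cong A$ and $H^m(A)=0$ for $m\neq0$.
\item[$3.$] If $X\in\X$, there is a triangle $X'\rightarrow X\rightarrow H^0(X)\rightarrow X'[1]$ with $X'\in\X[1]$.
\end{itemize}
\end{lem}

\begin{lem}\label{mono}
In a Hom-finite $k$-linear category, a monomorphism or an epimorphism between isomorphic objects is invertible.
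\end{lem}

\begin{proof}
It suffices to treat an endomorphism $f$ of an object $B$. If $f$ is a monomorphism, the linear map $g\mapsto fg$ on $\End(B)$ is injective, hence surjective. So $f$ has a right inverse and, being a monomorphism, is invertible. The other case is dual.
\end{proof}

For a subcategory $\D$ of $\C$, let $K(\D)$ be its split Grothendieck group, given by generators $[M]$ for the isomorphism classes in $\D$ and relations $[M\oplus N]=[M]+[N]$. We use this group even when $\D$ is abelian. By the Krull-Schmidt property, $K(\D)$ is free on the isomorphism classes of indecomposables, and $[M]=[N]$ holds only if $M\cong N$. Any additive functor $\D\rightarrow\D'$ induces a homomorphism $K(\D)\rightarrow K(\D')$.

\section{Triviality of t-structures in 2-Calabi-Yau categories}

We start with the vanishing of the heart. Here $\C$ need not be Calabi-Yau and $T$ need not be rigid.

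\begin{prop}\label{heart}
Let $\C$ be a triangulated category with an object $T$ such that $\C=\add T*\add T[1]$. Then every t-structure in $\C$ has zero heart.
\end{prop}

\begin{proof}
Let $A$ be an object of the heart $\A$. For each $n\geq0$ choose a triangle
$$P_n\longrightarrow Q_n\longrightarrow A[-2n]\longrightarrow P_n[1]$$
with $P_n,Q_n\in\add T$, and put $v_n=[Q_n]-[P_n]\in K(\add T)$. By Lemma \ref{bbd}, we have $H^m(P_n)\cong H^m(Q_n)$ for $m\neq 2n,2n+1$, and there is an exact sequence
$$0\rightarrow H^{2n}(P_n)\stackrel{\alpha_n}{\longrightarrow}H^{2n}(Q_n)\longrightarrow A\longrightarrow H^{2n+1}(P_n)\stackrel{\beta_n}{\longrightarrow}H^{2n+1}(Q_n)\rightarrow0.$$
Thus the homomorphism $h^m:K(\add T)\rightarrow K(\A)$ induced by $H^m$ satisfies $h^m(v_n)=0$ for $m\neq2n,2n+1$.

The abelian group $K(\add T)$ is finitely generated, so the chain of subgroups $\langle v_0\rangle\subset\langle v_0,v_1\rangle\subset\cdots$ becomes stationary. Fix $n\geq 1$ with $v_n\in\langle v_0,\ldots,v_{n-1}\rangle$. Both $h^{2n}$ and $h^{2n+1}$ vanish on $v_0,\ldots,v_{n-1}$, hence on $v_n$. This means that
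$$H^{2n}(P_n)\cong H^{2n}(Q_n)\quad\mbox{and}\quad H^{2n+1}(P_n)\cong H^{2n+1}(Q_n).$$
By Lemma \ref{mono}, the monomorphism $\alpha_n$ and the epimorphism $\beta_n$ are invertible. The exact sequence now gives $A=0$.
\end{proof}

The next lemma is essentially \cite[Proposition 4.6]{ZZ}.

\begin{lem}\label{split}
Let $\C$ be $d$-CY with $d\geq1$, and let $(\X,\Y)$ be a cotorsion pair with $\X[-1]\subset\X$. Then $\X$ and $\Y$ are triangulated subcategories and $\C=\X\oplus\Y$.
\end{lem}

\begin{proof}
Since $\X[1-d]\subset\X$, we have $\Hom(Y,X)\cong D\Ext^1(X[1-d],Y)=0$ for all $X\in\X$, $Y\in\Y$. So for each $M\in\C$ the triangle $X\rightarrow M\rightarrow Y[1]\rightarrow X[1]$ splits, and $M\cong X\oplus Y[1]$. If $M\in\X[1]$, then $\Hom(Y[1],M)=0$, whence $Y=0$ and $M\in\X$. Therefore $\X[1]=\X$, and so $\Y[1]=\Y$. Being closed under extensions, both subcategories are triangulated. Finally $\Hom(\X,\Y)=\Ext^1(\X,\Y[-1])=0$.
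\end{proof}

We can now prove the main theorem.

\begin{thm}[Zhou-Zhu]\label{main}
In an indecomposable $2$-CY triangulated category $\C$ with a cluster tilting object, the only t-structures are $(\C,0)$ and $(0,\C)$. The same holds for co-t-structures.
\end{thm}

\begin{proof}
A cluster tilting object $T$ satisfies $\C=\add T*\add T[1]$. So a t-structure $(\X,\Y)$ has zero heart by Proposition \ref{heart}, and Lemma \ref{bbd}(3) gives $\X\subset\X[1]$. For a co-t-structure this inclusion holds by definition. In both cases $\C=\X\oplus\Y$ by Lemma \ref{split}. As $\C$ is indecomposable, $\X=0$ or $\Y=0$.
\end{proof}

\begin{cor}\label{blocks}
Let $\C=\oplus_{j\in J}\C_j$ be a $2$-CY triangulated category with a cluster tilting object, where each $\C_j$ is indecomposable. Its t-structures are exactly the pairs $(\oplus_{j\in L}\C_j,\oplus_{j\notin L}\C_j)$ with $L\subset J$.
\end{cor}

\begin{proof}
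These pairs are clearly t-structures. For any t-structure $(\X,\Y)$, the preceding proof gives $\C=\X\oplus\Y$. Then $\C_j=(\C_j\cap\X)\oplus(\C_j\cap\Y)$, so each $\C_j$ lies in $\X$ or in $\Y$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} applies verbatim to any indecomposable $d$-CY category, $d\geq1$, of the form $\add T*\add T[1]$. One cannot replace $\add T$ by a cluster tilting subcategory with infinitely many indecomposables, as type $A_\infty$ shows \cite[Theorem 4.1]{Ng}. The step which then fails is the ascending chain condition.
\end{rem}

\begin{rem}
Corollary \ref{blocks} is \cite[Corollary 4.3]{ZZ}. Zhou and Zhu apply it to the Iyama-Yoshino reduction at the core of a cotorsion pair, in order to classify cotorsion pairs and to describe their hearts \cite[Theorems 4.4 and 6.5]{ZZ}. Those deductions remain unchanged, and we do not repeat them.
\end{rem}

\section{Decompositions of $d$-Calabi-Yau categories}

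The decomposition theorem of \cite{ZZ} is no longer needed for Theorem \ref{main}, but it has independent interest. In this section we prove it by showing first that the summands of a $d$-cluster tilting subcategory are orthogonal in all degrees. Fix $d\geq2$.

\begin{defn}
A subcategory $\T$ of $\C$ is $d$-cluster tilting if every object has a left and a right $\T$-approximation and
$$\T=\{M\mid\Ext^s(\T,M)=0,\ 0<s<d\}=\{M\mid\Ext^s(M,\T)=0,\ 0<s<d\}.$$
For subcategories $\T_i\subset\T$, $i\in I$, we write $\T=\oplus_{i\in I}\T_i$ if each object of $\T$ is a finite direct sum of objects of the $\T_i$ and
$$\Hom(\T_j[s],\T_i)=0\quad\mbox{for }i\neq j,\ 0\leq s\leq d-2.$$
We call $\T$ indecomposable if $\T=\T_1\oplus\T_2$ implies $\T_1=0$ or $\T_2=0$.
\end{defn}

Here a right $\T$-approximation of $M$ is a morphism $U\rightarrow M$ with $U\in\T$ through which all morphisms from $\T$ to $M$ factor; left approximations are dual. The following resolutions are standard, see \cite[Section 3]{IY}.

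\begin{lem}\label{resol}
Let $\T$ be $d$-cluster tilting and $M_0\in\C$. For $0\leq t\leq d-2$, let $M_{t+1}\rightarrow U_t\rightarrow M_t\rightarrow M_{t+1}[1]$ be a triangle in which $U_t\rightarrow M_t$ is a right $\T$-approximation. Then $M_{d-1}\in\T$. In particular, $\C=\T*\T[1]*\cdots*\T[d-1]$.
\end{lem}

\begin{proof}
For $V\in\T$, the long exact sequence of $\Hom(V,-)$ shows that $\Ext^1(V,M_{t+1})=0$ and that $\Ext^{s+1}(V,M_{t+1})\cong\Ext^s(V,M_t)$ for $1\leq s\leq d-2$. By induction, $\Ext^s(\T,M_t)=0$ for $1\leq s\leq t\leq d-1$. So $M_{d-1}\in\T$.
\end{proof}

\begin{lem}\label{orth}
Let $\C$ be $d$-CY with a $d$-cluster tilting subcategory $\T=\oplus_{i\in I}\T_i$. Then $\Hom(\T_j,\T_i[l])=0$ for all $i\neq j$ and all $l\in\mathbb{Z}$.
\end{lem}

\begin{proof}
The assertion holds for $2-d\leq l\leq d-1$ by definition, and for $l=d$ by duality. Fix $i$ and $M_0\in\T_i[d]$. We claim that in Lemma \ref{resol} all $U_t$ can be chosen in $\T_i$. Suppose that $U_0,\ldots,U_{t-1}\in\T_i$, where $0\leq t\leq d-1$. Then $M_t$ is an iterated extension of the objects
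$$M_0[-t],\ U_0[1-t],\ \ldots,\ U_{t-2}[-1],\ U_{t-1},$$
each of which lies in some $\T_i[l]$ with $2-d\leq l\leq d$. So $\Hom(\T_j,M_t)=0$ for $j\neq i$. If $t<d-1$, we may therefore delete from $U_t$ its summands in the $\T_j$, $j\neq i$, which proves the claim. If $t=d-1$, it follows that the object $M_{d-1}$ of $\T$ lies in $\T_i$. Hence
$$\T_i[d]\subset\T_i*\T_i[1]*\cdots*\T_i[d-1].$$
Shifting, we get $\T_i[l]\subset\T_i[l-d]*\cdots*\T_i[l-1]$, and the assertion follows for all $l\geq0$ by induction. For $l<0$ it follows by duality from $\Hom(\T_i,\T_j[d-l])=0$.
\end{proof}

\begin{thm}[Zhou-Zhu]\label{decomp}
Let $\C$ be $d$-CY with a $d$-cluster tilting subcategory $\T$. The formulas
$$\C_i=\T_i*\T_i[1]*\cdots*\T_i[d-1],\qquad\T_i=\T\cap\C_i$$
give inverse bijections between the decompositions $\T=\oplus_{i\in I}\T_i$ and the decompositions $\C=\oplus_{i\in I}\C_i$. Each $\T_i$ is $d$-cluster tilting in $\C_i$, and it is indecomposable if and only if $\C_i$ is.
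\end{thm}

\begin{proof}
Let $\T=\oplus_{i\in I}\T_i$, and let $\C_i$ be the smallest triangulated subcategory containing $\T_i$. By Lemma \ref{orth}, $\Hom(\C_i,\C_j)=0$ for $i\neq j$. As in \cite[Lemma 3.6]{ZZ}, induction on $s$ shows that each $M\in\T*\cdots*\T[s]$ is a finite direct sum of objects $M_i\in\T_i*\cdots*\T_i[s]$. Indeed, for $s>0$ the object $M$ is the cone of a morphism $U[s-1]\rightarrow M'$ with $U\in\T$ and $M'\in\T*\cdots*\T[s-1]$. Both ends decompose and the morphism is diagonal, so its cone decomposes. Taking $s=d-1$ gives $\C=\oplus_{i\in I}\C_i$. An object of $\C_i$ has no non-zero summand in any other $\C_j$, so both displayed formulas hold.

Conversely, let $\C=\oplus_{i\in I}\C'_i$ and put $\T_i=\T\cap\C'_i$. Since $\T$ is closed under summands, $\T=\oplus_{i\in I}\T_i$. The categories $\C_i$ constructed above satisfy $\C_i\subset\C'_i$. Equality holds because both families decompose $\C$.

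An object $M\in\C_i$ has no non-zero morphisms to or from shifts of $\T_j$, $j\neq i$. So the $\T_i$-component of a left or right $\T$-approximation of $M$ is a $\T_i$-approximation, and each $\Ext$-vanishing condition on $M$ holds for $\T_i$ exactly when it holds for $\T$. Thus $\T_i=\T\cap\C_i$ is $d$-cluster tilting in $\C_i$. The last assertion follows by applying the bijection, which matches zero summands with zero summands, to the $d$-CY category $\C_i$.
\end{proof}

For $d=2$ and $\T=\add T$, decompositions of $\T$ are the same as decompositions of the algebra $\End(T)$ into a product. So we recover the following consequence, also from \cite{ZZ}.

\begin{cor}
Let $T$ be a cluster tilting object in a non-zero $2$-CY triangulated category $\C$. The Gabriel quiver of $\End(T)$ is connected exactly when $\C$ is indecomposable. In particular, its connectedness does not depend on $T$.
\end{cor}

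\end{document}
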